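\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claimA1}{Claim A1}
\newtheorem*{claimA2}{Claim A2}
\newtheorem*{claimA3}{Claim A3}
\newtheorem*{claimA4}{Claim A4}
\newtheorem*{claimB1}{Claim B1}
\newtheorem*{claimB2}{Claim B2}
\newtheorem*{claimB3}{Claim B3}
\newtheorem*{claimC1}{Claim C1}
\newtheorem*{claimC2}{Claim C2}
\newtheorem*{claimC3}{Claim C3}

\begin{document}
\title{A linear bound for the Erd\H{o}s-P\'osa property of long directed cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Birmel\'e, Bondy and Reed proved that a graph without $k$ vertex-disjoint cycles of length at least $\ell$ has a set of $O_k(\ell)$ vertices meeting all such cycles, and they conjectured that $\ell$ vertices are enough when $k=2$.
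For digraphs, the known bounds come from the directed grid theorem and are superlinear in $\ell$ even when $k=2$.
We prove that $O_k(\ell)$ vertices suffice in every digraph and for every $k$. This dependence on $\ell$ is optimal.
It follows that every digraph of sufficiently large directed treewidth $w$ has $k$ vertex-disjoint directed cycles of length $\Omega_k(w)$.
\end{abstract}

\section{Introduction}
Fix a family $\mathscr{F}$ of graphs or of digraphs.
A \emph{transversal} of $\mathscr{F}$ in $G$ is a set of vertices that meets every member of $\mathscr{F}$ contained in $G$.
The family has the \emph{Erd\H{o}s-P\'osa property} if the minimum size of a transversal is bounded in terms of the maximum number of vertex-disjoint members.
Erd\H{o}s and P\'osa \cite{EP} established this property for the cycles of undirected graphs.

Write $\mathscr{F}_\ell$ for the family of cycles with at least $\ell$ vertices.
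Birmel\'e, Bondy and Reed \cite{BBR} showed that an undirected graph without $k$ vertex-disjoint members of $\mathscr{F}_\ell$ has a transversal of size $O(\ell k^2)$.
After an improvement by Fiorini and Herinckx \cite{FH}, the optimal order $O(\ell k+k\log k)$ was obtained by Mousset, Noever, \v{S}kori\'c and Weissenberger \cite{MNSW}.
For $k=2$ an exact value has been proposed.

\begin{conjecture}[Birmel\'e, Bondy, and Reed \cite{BBR}]\label{conj}
For $\ell\geq3$, every graph in which any two cycles of $\mathscr{F}_\ell$ intersect has a transversal of $\mathscr{F}_\ell$ with at most $\ell$ vertices.
\end{conjecture}

The bound $2\ell+3$ of \cite{BBR} was lowered to $5\ell/3+29/2$ by Meierling, Rautenbach and Sasse \cite{MRS}, and then to $3\ell/2+7/2$ by Ma and Zu \cite{MZ}.

This paper treats the same problem for digraphs, where even the order of growth in $\ell$ has been unknown.
From now on cycles are directed, and $f(k,\ell)$ denotes the least number such that every digraph without $k$ vertex-disjoint members of $\mathscr{F}_\ell$ has a transversal of size at most $f(k,\ell)$.
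For $\ell\geq3$ this includes the undirected problem, since each edge can be replaced by two opposite arcs.
The complete digraph on $k\ell-1$ vertices gives $f(k,\ell)\geq(k-1)\ell$.

McCuaig \cite{McC} proved that $f(2,2)=3$.
Reed, Robertson, Seymour and Thomas \cite{RRST} proved Younger's conjecture that $f(k,2)$ is finite, and Havet and Maia \cite{HM} did the same for $f(k,3)$.
For general $\ell$, finiteness was deduced by Kawarabayashi and Kreutzer \cite{KK} from their directed grid theorem (see also \cite{AKKW}).
Hatzel, Kreutzer, Milani and Muzi \cite{HKMM} gave an elementary bound for that theorem.
A polynomial bound was reported very recently (see \cite{CILNS}), which makes $f(k,\ell)$ polynomial in $k$ and $\ell$.
However, finding the cycles inside a grid cannot give a bound linear in $\ell$.
The grid must have order $N=\Omega(\sqrt\ell)$, and forcing it requires treewidth $\Omega(N^2\log N)$ already in undirected graphs \cite{RST}.
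Our main result determines the order of $f(k,\ell)$ for each fixed $k$.

\begin{theorem}\label{main}
For every integer $k\geq1$ there is a constant $c_k$ such that the following holds for all $\ell\geq2$.
Every digraph contains either $k$ vertex-disjoint cycles of $\mathscr{F}_\ell$ or a transversal of $\mathscr{F}_\ell$ of size at most $c_k\ell$.
\end{theorem}

In particular, Conjecture~\ref{conj} holds for all digraphs up to an absolute constant factor.
Our constants come from Ramsey's theorem and are very large, so the theorem does not improve the known bounds for undirected graphs.
We do not know whether $f(2,\ell)=\ell$ for large $\ell$.

Kintali \cite{Kin} proved that a digraph with no cycle in $\mathscr{F}_\ell$ has directed treewidth (in the sense of \cite{JRST}) at most $\ell$.
Adding a vertex raises the directed treewidth by at most one, so we obtain the following.

\begin{corollary}
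Every digraph of directed treewidth greater than $(c_k+1)\ell$ contains $k$ vertex-disjoint cycles of $\mathscr{F}_\ell$.
\end{corollary}

In an undirected graph one can argue as follows.
A cycle of length between $\ell$ and $6\ell$ is cheap to delete, and when there is no such cycle, $O(k\log k)$ vertices suffice regardless of $\ell$ (see \cite{MNSW,JM}).
The second half of this argument is false for digraphs.

\begin{proposition}\label{example}
For all $L\geq\ell\geq5$ there is a planar digraph with no cycle of length between $\ell$ and $L$ and no two vertex-disjoint cycles of $\mathscr{F}_\ell$, in which every transversal of $\mathscr{F}_\ell$ has at least $(\ell-2)/4$ vertices.
\end{proposition}

We instead reduce Theorem~\ref{main} to the theorem of \cite{RRST} on cycles of arbitrary length.
If the transversals are large, we find two families of disjoint paths, together with a function on the vertices that is nondecreasing along one family and nonincreasing along the other.
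We then sample a bounded number of these paths at random.
After some arcs are deleted, every short cycle in the sample involves only two paths.
The short cycles can therefore be contracted, and the cycles that remain are all long and cannot be met by few vertices.

The use of a minimum transversal as a highly linked set, and the Ramsey argument in Claim~B3, are adapted from \cite{RRST}.
Random selection of one path from each of several families was used by Reed and Wood \cite{RW} for a different purpose.
Further background can be found in the survey \cite{RT}.
Section~2 fixes the notation, Section~3 proves Theorem~\ref{main}, and Section~4 proves Proposition~\ref{example}.

\section{The notation}
Digraphs are finite and have no loops or parallel arcs, but two opposite arcs are allowed.
Paths, walks and cycles are directed, and a path may consist of a single vertex.
\emph{Disjoint} always means vertex-disjoint, and a \emph{linkage} is a family of disjoint paths.
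We often identify a subdigraph with its vertex set.

An \emph{$(X,Y)$-path} is a path with first vertex in $X$ and last vertex in $Y$.
The subpath of a path $P$ from $x$ to $y$ is written $xPy$.
The \emph{distance along $P$} between two of its vertices is the number of arcs of $P$ between them, whichever comes first.

Besides Ramsey's theorem, the Erd\H{o}s-Szekeres theorem on monotone subsequences and standard facts on flows and linear programs, we use two results.

\begin{theorem}[Reed, Robertson, Seymour, and Thomas \cite{RRST}]\label{rrst}
For every $k$ there is an integer $g(k)$ such that every digraph has either $k$ disjoint cycles or a set of at most $g(k)$ vertices meeting all cycles.
\end{theorem}

\begin{theorem}[Menger; Perfect \cite{Per}]\label{menger}
Let $D$ be a digraph and $S,T\subseteq V(D)$.
The maximum number of disjoint $(S,T)$-paths equals the minimum size of a vertex set meeting all $(S,T)$-paths.
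For fixed $T$, this number, as a function of $S$, is the rank function of a matroid on $V(D)$.
\end{theorem}

\section{Proof of Theorem \ref{main}}
Call a cycle \textbf{long} if it belongs to $\mathscr{F}_\ell$ and \textbf{short} if it does not.
Let $\tau(D)$ be the minimum size of a transversal of $\mathscr{F}_\ell$ in a digraph $D$.

We use induction on $k$, starting with $c_1=0$.
Let $k\geq2$ and $\tau_0=c_{k-1}\ell$. Put
\[
g=\max\{g(k),k\},\qquad r=4g+2,\qquad s=r^2 .
\]
Choose $p$ so that every colouring of the $2s$-subsets of a $p$-set with $(s!)^2$ colours has a homogeneous set of size $2s(2r+1)$.
Choose $q$ so that every colouring of the pairs of a $q$-set with four colours has a homogeneous set of size $p$.
Finally, let
\[
m=128kr^3\ell,\qquad M_0=4^ps^3m,\qquad M=s^3M_0,\qquad c_k=2c_{k-1}+2\cdot40^q\,M/\ell .
\]
Note that $c_k$ depends only on $k$.
Suppose for a contradiction that a digraph $G$ has no $k$ disjoint long cycles and that
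\begin{equation}\label{big}
\tau(G)>c_k\ell=2\tau_0+2\cdot40^qM .
\end{equation}

\subsection{Finding the connectors}
A \textbf{connector} is a set $K\subseteq V(G)$ with two specified subsets $K^-$ and $K^+$, such that for all $u\in K^-$ and $v\in K^+$ there is a path in $G[K]$ from $u$ to $v$ with at least $\ell$ vertices.
A \textbf{petal} of $K$ is a path of $G-K$ whose first vertex has an in-neighbour in $K^+$ and whose last vertex has an out-neighbour in $K^-$.
We will find many disjoint connectors, each with many petals that avoid all the connectors.

In Claims A1--A3, $D$ is an induced subdigraph of $G$, $T$ is a minimum transversal of $\mathscr{F}_\ell$ in $D$, and $t\geq0$ is an integer with $\tau(D)>2\tau_0+t$.

\begin{claimA1}
For every $Z\subseteq V(D)$ with $|Z|\leq t$, exactly one strong component $\beta(Z)$ of $D-Z$ contains a long cycle.
Moreover, every long cycle of $D$ meets $\beta(Z)$, and $|T\setminus\beta(Z)|\leq|Z|$.
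\end{claimA1}
\begin{proof}
We have $\tau(D-Z)>2\tau_0$, so some strong component $B$ of $D-Z$ contains a long cycle.
If $D-Z-B$ also contains one, then neither $B$ nor $D-Z-B$ has $k-1$ disjoint long cycles.
Induction then gives $\tau(D-Z)=\tau(B)+\tau(D-Z-B)\leq2\tau_0$, a contradiction.
So $B$ is unique and $\tau(B)>\tau_0$.
Hence $B$ has $k-1$ disjoint long cycles, and every long cycle of $D$ must meet $B$.
Finally, $Z\cup(T\cap B)$ is a transversal in $D$, so it has at least $|T|$ vertices.
\end{proof}

Clearly $\beta(Z')\subseteq\beta(Z)$ whenever $Z\subseteq Z'$ and $|Z'|\leq t$.
For $S\subseteq V(D)$, let $\rho^+(S)$ be the maximum number of disjoint $(S,T)$-paths in $D$, and let $\rho^-(S)$ be the maximum number of disjoint $(T,S)$-paths.
Each $\beta(Z)$ is strongly connected and contains a vertex of $T$.
So Theorem~\ref{menger} gives, for either choice of $\rho\in\{\rho^+,\rho^-\}$,
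\begin{equation}\label{shield}
\text{if $\rho(S)\leq t$, then $S\cap\beta(Z)=\emptyset$ for some set $Z$ of size $\rho(S)$.}
\end{equation}

The next claim will keep a new connector from destroying many petals of the earlier ones.

\begin{claimA2}
Let $\mathcal{L}$ be a linkage in $D$ with $2|\mathcal{L}|\leq t$.
There is a set $Y$ of at most $2|\mathcal{L}|$ vertices such that every $S\subseteq\beta(Y)$ meets at most $2\min\{\rho^+(S),\rho^-(S)\}$ paths of $\mathcal{L}$.
\end{claimA2}
\begin{proof}
We work in the matroid with rank function $\rho^+$.
Put a token on the last vertex of each path of $\mathcal{L}$.
While the set of occupied vertices is dependent, choose a token lying in the closure of the others.
Move it one step back along its path, or discard it if it is on the first vertex.
The closure of the occupied set never shrinks.
The process ends with an independent set $X$, whose closure $W$ contains every vertex that was ever occupied.
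As $\rho^+(W)=|X|\leq|\mathcal{L}|$, by \eqref{shield} there is a set $Y^+$ of size at most $|\mathcal{L}|$ with $W\cap\beta(Y^+)=\emptyset$.

Suppose that $S\subseteq\beta(Y^+)$ meets $n$ paths of $\mathcal{L}$.
Since $S\cap W=\emptyset$, each of these paths still has a token, and the token lies after the vertices of $S$ on that path.
Follow each such path from $S$ to its token, and continue along a fixed linkage of $|X|$ paths from $X$ to $T$.
This gives $n$ walks from $S$ to $T$ with every vertex on at most two of them.
By Theorem~\ref{menger}, $\rho^+(S)\geq n/2$.

Reversing all arcs gives a corresponding set $Y^-$ for $\rho^-$. We take $Y=Y^+\cup Y^-$.
\end{proof}

\begin{claimA3}
Suppose we are given some linkages in $D$ with $N$ paths in total, and an integer $n\geq\ell$ with $2N+9n\leq t$.
Then there is a connector $K\subseteq V(D)$ with $n$ disjoint petals in $D$, such that $\tau(D-K)\geq\tau(D)-9n$ and $K$ meets at most $17n$ paths of each given linkage.
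\end{claimA3}
\begin{proof}
Apply Claim A2 to each linkage and let $Y$ be the union of the resulting sets, so that $|Y|\leq2N$.
Take a long cycle $C$ in $\beta(Y)$ and a subpath $I$ of $C$ with $\ell$ vertices.
By Claim A1, $C-I$ is a path that meets $\beta(Y\cup I)$.
Let $u^+$ be its first vertex and $u^-$ its last.

Within $\beta(Y)-I$, the vertex $u^+$ reaches all of $\beta(Y\cup I)$, and hence at least $|T|-2N-\ell\geq4n$ vertices of $T$.
Starting from $\{u^+\}$, add out-neighbours in $\beta(Y)-I$ one at a time.
Each step raises $\rho^+$ by at most one.
So we obtain a set $K^+\subseteq\beta(Y)-I$ with $\rho^+(K^+)=4n$, all of whose vertices can be reached from $u^+$ inside $K^+$.
In the same way we obtain $K^-\subseteq\beta(Y)-I$ with $\rho^-(K^-)=4n$, all of whose vertices reach $u^-$ inside $K^-$.
Let $K=K^-\cup I\cup K^+$.
By the choice of $Y$, the set $K$ meets at most $8n+\ell+8n\leq17n$ paths of each given linkage.

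By \eqref{shield}, there is a set $Z\supseteq I$ of size at most $9n$ with $K\cap\beta(Z)=\emptyset$.
Thus
\[
\tau(D-K)\geq\tau(\beta(Z))\geq\tau(D)-9n,
\]
and $D[K]$ has no long cycle by Claim A1.
In particular $D[K^+\cup K^-]$ has no path from $u^+$ to $u^-$, since $I$ would complete it to a long cycle.
So $K^+$ and $K^-$ are disjoint, and no arc goes from $K^+$ to $K^-$.
Routing through $u^-$, $I$ and $u^+$ now shows that $K$ is a connector.

It remains to find the petals.
Let $X$ be a set of fewer than $n$ vertices of $D$ and put $X'=X\cup I$, so that $|X'|<2n$.
Among $4n$ disjoint $(K^+,T)$-paths, fewer than $2n$ meet $X'$, and by Claim A1 fewer than $2n$ end outside $\beta(X')$.
Hence $D-X'$ has a path from $K^+$ to $\beta(X')$, and likewise a path from $\beta(X')$ to $K^-$.
It therefore has a $(K^+,K^-)$-path.
By Theorem~\ref{menger}, $D-I$ has $n$ disjoint $(K^+,K^-)$-paths, which we may shorten so that no internal vertex lies in $K$.
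Their interiors are nonempty and are the required petals.
\end{proof}

\begin{claimA4}
There are disjoint connectors $K_1,\dots,K_q$, each of which has $M$ disjoint petals in $H:=G-(K_1\cup\dots\cup K_q)$.
\end{claimA4}
\begin{proof}
Let $n_i=2\cdot40^{q-i}M$. Then $\sum_i n_i\leq2n_1$, and \eqref{big} reads $\tau(G)>2\tau_0+40n_1$.
For $i=1,\dots,q$ in turn, we obtain $K_i$ by applying Claim A3 with
\[
D=G-(K_1\cup\dots\cup K_{i-1}),\qquad n=n_i,\qquad t=13n_1 .
\]
The given linkages consist, for each $j<i$, of those of the $n_j$ petals of $K_j$ that lie in $D$.
The claim applies because $N\leq2n_1$ and $\tau(D)\geq\tau(G)-18n_1>2\tau_0+t$.
The petals of $K_i$ avoid the earlier connectors, and at most $17\sum_{j>i}n_j\leq n_i/2$ of them meet a later one.
So at least $n_i/2\geq M$ of them lie in $H$.
\end{proof}

Let $A_i$ be the set of vertices of $H$ with an in-neighbour in $K_i^+$, and let $B_i$ be the set of those with an out-neighbour in $K_i^-$.
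Form $H^*$ from $H$ by adding new vertices $z_1,\dots,z_q$, called \textbf{hubs}, with all arcs from $z_i$ to $A_i$ and from $B_i$ to $z_i$.
A cycle of $H^*$ is \textbf{good} if it is long or contains a hub.
Replacing each hub $z_i$ by a path through $K_i$ turns disjoint good cycles into disjoint long cycles of $G$. Hence
\begin{equation}\label{nogood}
\text{$H^*$ has no $k$ disjoint good cycles.}
\end{equation}

\subsection{Finding two opposed linkages}
An \emph{$(i,j)$-path} will mean an $(A_i,B_j)$-path in $H$.
By Claim A4 there are $M$ disjoint $(i,i)$-paths for each $i$, although paths for different $i$ may intersect arbitrarily.
We first show how to merge such families into linkages of shortest paths for one common weight function.

\begin{claimB1}
Let $n\geq1$ and let $\mathcal{D}$ be a family of pairs $(S,S')$ of $s$-subsets of $[q]$.
Suppose that each pair has a bijection $\sigma:S\to S'$ such that there are $|\mathcal{D}|s^3n$ disjoint $(i,\sigma(i))$-paths for each $i\in S$.
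Then there is a function $w:V(H)\to[1,\infty)$ such that each $(S,S')\in\mathcal{D}$ has
\begin{itemize}
\item a bijection $\pi:S\to S'$ and a linkage consisting of $n$ $(i,\pi(i))$-paths for each $i\in S$, and
\item a function $\varphi:V(H)\to\mathbb{R}$ with $\varphi(v)-\varphi(u)\leq w(v)$ for every arc $uv$ of $H$, where equality holds on all arcs of that linkage.
\end{itemize}
\end{claimB1}
\begin{proof}
For each $(S,S')\in\mathcal{D}$, form a network from $H$ as follows.
For $i\in S$ add a source with supply $s^2n$ and arcs to $A_i$, and for $j\in S'$ add a sink with demand $s^2n$ and arcs from $B_j$.
Consider systems consisting of one nonnegative flow in each network, meeting all supplies and demands.
The \emph{load} of $v\in V(H)$ is the total amount entering $v$ in all these flows.
Spreading each supply evenly over the given $(i,\sigma(i))$-paths yields a system in which every load is at most one.
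Among all systems with this property, take one that minimizes the sum of the loads.

This is a linear program.
In an optimal dual solution, let $y(v)\geq0$ be the variable of the load constraint at $v$, and put $w=1+y$.
Fix $(S,S')$, and let $\varphi(v)$ be the variable of the conservation constraint at $v$ in its network.
The dual constraint of an arc $uv$ of $H$ is $\varphi(v)-\varphi(u)\leq w(v)$.
By complementary slackness, equality holds if the flow for $(S,S')$ is positive on $uv$.

This flow respects unit capacities on $V(H)$.
By the integrality theorem for flows, there is an integral flow with the same supplies, demands and capacities that uses only arcs of its support.
We thus get a linkage on whose arcs equality holds, with $s^2n$ paths from each source and $s^2n$ paths to each sink.
The $s\times s$ matrix counting the paths from source $i$ to sink $j$ has all line sums equal to $s^2n$.
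By Birkhoff's theorem it is a nonnegative combination of at most $s^2$ permutation matrices.
One of them has coefficient at least $n$, and this gives $\pi$.
\end{proof}

\begin{claimB2}
There is a $p$-set $\Omega\subseteq[q]$ such that there are $M_0$ disjoint $(i,j)$-paths for all distinct $i,j\in\Omega$.
\end{claimB2}
\begin{proof}
Write $i\Rightarrow j$ if there are $M_0$ disjoint $(i,j)$-paths.
Colour each pair $i<j$ according to which of $i\Rightarrow j$ and $j\Rightarrow i$ hold, and let $\Omega$ be a homogeneous $p$-set.
Take an $s$-set $S\subseteq\Omega$ and apply Claim B1 with $\mathcal{D}=\{(S,S)\}$, $\sigma$ the identity and $n=M_0$.
The resulting permutation $\pi$ satisfies $i\Rightarrow\pi(i)$ for all $i\in S$.
It is not the identity, since otherwise its linkage would give $s\geq k$ disjoint cycles through hubs, contrary to \eqref{nogood}.
So $\pi(i)>i$ for some $i$ and $\pi(j)<j$ for some $j$.
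The claim follows by homogeneity.
\end{proof}

\begin{claimB3}
There are distinct $a_1,\dots,a_r,b_1,\dots,b_r\in[q]$, monotone permutations $\theta,\theta'$ of $[r]$, linkages $\mathcal{P},\mathcal{Q}$ in $H$, and a function $\psi:V(H)\to\mathbb{R}$ with the following properties.
\begin{itemize}
\item[(i)] $\mathcal{P}$ is partitioned into $\mathcal{P}_1,\dots,\mathcal{P}_r$, where $\mathcal{P}_i$ consists of $m$ $(a_i,b_{\theta(i)})$-paths.
Likewise $\mathcal{Q}$ is partitioned into $\mathcal{Q}_1,\dots,\mathcal{Q}_r$, where $\mathcal{Q}_i$ consists of $m$ $(b_i,a_{\theta'(i)})$-paths.
\item[(ii)] $\psi$ is nondecreasing along each path of $\mathcal{P}$ and nonincreasing along each path of $\mathcal{Q}$.
\item[(iii)] $\psi$ is not constant on any cycle in the union of the paths of $\mathcal{P}$ and $\mathcal{Q}$.
\end{itemize}
\end{claimB3}
\begin{proof}
Apply Claim B1 with $n=m$ to the family of all ordered pairs of disjoint $s$-subsets of $\Omega$.
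There are at most $4^p$ such pairs, so Claim B2 allows this.
Split each $2s$-subset of $\Omega$ into its lower half $S$ and its upper half $S'$.
Using the natural orders, read the bijections for $(S,S')$ and $(S',S)$ as permutations of $[s]$, and colour the subset with this pair of permutations.
Let $\Omega'$ be a homogeneous set of size $2s(2r+1)$, with colour $(\alpha,\alpha')$.
Let
\[
a_1<\dots<a_r<b_1<\dots<b_r
\]
be the elements of $\Omega'$ in positions $2s,4s,\dots,4rs$.

By the Erd\H{o}s-Szekeres theorem, $\alpha$ is monotone on some $r$-set $E\subseteq[s]$.
The spacing lets us choose a $2s$-subset of $\Omega'$ in which the $a_i$ occupy the positions $E$ of the lower half $S$, and the $b_i$ occupy the positions $\alpha(E)$ of the upper half $S'$.
The linkage for $(S,S')$ then contains the required $\mathcal{P}$.
The same argument with $\alpha'$, and possibly another $2s$-subset, gives $\mathcal{Q}$.

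Let $\varphi$ and $\varphi'$ be the functions that Claim B1 attaches to these two linkages, and put $\psi=\varphi-\varphi'$.
On an arc $uv$ of a path of $\mathcal{P}$ we have
\[
\varphi(v)-\varphi(u)=w(v)\geq\varphi'(v)-\varphi'(u),
\]
and the symmetric inequality holds for $\mathcal{Q}$. This proves (ii).
If $uv$ is an arc of either linkage and $\psi(u)=\psi(v)$, then $\varphi(v)-\varphi(u)=w(v)>0$.
Such arcs cannot form a cycle, which proves (iii).
\end{proof}

\subsection{Removing the short cycles}
We begin by describing how two paths $P\in\mathcal{P}$ and $Q\in\mathcal{Q}$ can intersect.
Call a vertex \emph{common} if it lies on both, and let $\lambda_1<\dots<\lambda_n$ be the values of $\psi$ on the common vertices.
By (ii) and (iii), the common vertices of value $\lambda_j$ occur in the same order on $P$ and on $Q$.
Let $x_j$ be the first of them and $y_j$ the last, where possibly $x_j=y_j$.
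Then the two paths visit these vertices in the orders
\[
P:\ x_1,y_1,x_2,y_2,\dots,x_n,y_n,\qquad\qquad
Q:\ x_n,y_n,x_{n-1},y_{n-1},\dots,x_1,y_1 .
\]
For $1\leq j<n$, the $j$th \textbf{link} consists of the two paths
\[
I_j=x_jPy_{j+1}\qquad\text{and}\qquad J_j=x_{j+1}Qy_j .
\]
It is \emph{small} if both have fewer than $\ell$ vertices.
An index $j\in[n]$ is \emph{inner} if $1<j<n$ and the links $j-1$ and $j$ are both small.
All other indices are \emph{outer}.

If $u$ and $v$ are consecutive common vertices of the same value and $uPv\neq uQv$, we call these two paths the \emph{sides} of a \textbf{lens}.
The sides are internally disjoint and have different first arcs.
The side with fewer vertices is the \emph{preferred} side, and in case of a tie we prefer $uPv$.
Let $F_j$ be the path from $x_j$ to $y_j$ that follows the shared arcs and the preferred sides.
Let $t_j$ be the last common vertex among the first $\ell$ vertices of $F_j$.
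In particular $t_j=y_j$ if $F_j$ has at most $\ell$ vertices.

Define $\Gamma(P,Q)$ to consist, for every outer index $j$, of
\begin{itemize}
\item the vertices of $x_jF_jt_j$, and
\item the vertices within distance $\ell$, along $P$ or along $Q$, of one of $x_j$, $y_j$ and $t_j$.
\end{itemize}
If $P$ and $Q$ are disjoint, then $\Gamma(P,Q)$ is empty.

\begin{claimC1}
$|\Gamma(P,Q)|\leq64k\ell$.
\end{claimC1}
\begin{proof}
Both $I_j\cup y_{j+1}Qx_j$ and $J_j\cup y_jPx_{j+1}$ are cycles on which $\psi$ takes values in $[\lambda_j,\lambda_{j+1}]$.
If the link $j$ is not small, one of them is long.
Cycles arising from distinct indices of the same parity are disjoint.
So at most $2(k-1)$ links are not small, and at most $2+4(k-1)\leq4k$ indices are outer.
Each outer index contributes at most $\ell+6(2\ell+1)\leq16\ell$ vertices.
\end{proof}

Now choose $P_i\in\mathcal{P}_i$ and $Q_i\in\mathcal{Q}_i$ for $i\in[r]$, uniformly and independently.
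We regard these as $2r$ distinct \emph{chosen paths}, even if some $P_i$ coincides with some $Q_j$.
A \emph{chosen pair} is a pair $(P_i,Q_j)$.
Each chosen path is uniform among $m$ disjoint paths.
So, conditional on a chosen pair $(P,Q)$, any other given chosen path meets $\Gamma(P,Q)$ with probability at most $64k\ell/m=1/(2r^3)$.
There are fewer than $2r^3$ such events, and we fix a choice for which none occurs.

Call a vertex of $P\cup Q$ \textbf{private} to the chosen pair $(P,Q)$ if it lies on no other chosen path.
We have arranged that
\begin{equation}\label{private}
\text{for every chosen pair $(P,Q)$, all vertices of $\Gamma(P,Q)$ are private to $(P,Q)$.}
\end{equation}

\begin{claimC2}
All vertices of a small link of a chosen pair $(P,Q)$ are private to $(P,Q)$.
\end{claimC2}
\begin{proof}
Let the link $j$ be small.
Exchanging $\mathcal{P}$ with $\mathcal{Q}$ and $\psi$ with $-\psi$ exchanges the two paths of a link, so it suffices to consider $I_j$.
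Suppose that $I_j$ meets a third chosen path $Q'$, which necessarily belongs to $\mathcal{Q}$.
We use primes for the objects defined by $(P,Q')$.

For any small link $h$ of $(P,Q)$, every vertex of $I_h$ is within distance $\ell$ along $P$ of $x_h\in Q$.
So \eqref{private}, applied to $(P,Q')$, shows that
\begin{equation}\label{inner}
\text{if the link $h$ is small and $I_h$ contains $x'_i$ or $y'_i$, then $i$ is inner for $(P,Q')$.}
\end{equation}
The same holds with $Q$ and $Q'$ exchanged.

A vertex of $I_j\cap Q'$ lies on $x'_iPy'_i$ for some $i$.
The function $\psi$ is constant on this path but not on $I_j$, so $I_j$ contains $x'_i$ or $y'_i$.
By \eqref{inner}, the link $i$ of $(P,Q')$ is small, and $I'_i$ meets $I_j$.

Among all small links $h$ of $(P,Q)$ and $i$ of $(P,Q')$ with $I_h\cap I'_i\neq\emptyset$, choose two with $h+i$ minimum.
One of these two subpaths of $P$ contains the first vertex of the other, and by symmetry we may assume that $x'_i\in I_h$.
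By \eqref{inner}, $i$ is inner.
So the link $i-1$ of $(P,Q')$ is small, and $I'_{i-1}$ contains $x'_i$.
This contradicts the minimality of $h+i$.
\end{proof}

Call a lens of a chosen pair \emph{clean} if all vertices of its preferred side are private to that pair.
Let $U$ be the union of the chosen paths, with the first arc of the non-preferred side of every clean lens deleted.
Each vertex lies on at most two chosen paths, and so it starts at most one lens.
The internal vertices of the preferred side of a clean lens lie on only one chosen path, and so they start no lens.
Hence the preferred side of every clean lens is contained in $U$.

\begin{claimC3}
For every short cycle $Z$ of $U$, there is a chosen pair to which all vertices of $Z$ are private.
\end{claimC3}
\begin{proof}
By (iii), $Z$ has an arc $e$ along which $\psi$ strictly increases.
By (ii), $e$ lies on a chosen path $P\in\mathcal{P}$.
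Starting at the head of $e$, the cycle $Z$ must follow $P$ until it first meets a chosen path $Q\in\mathcal{Q}$, possibly at once.
Every earlier common vertex on $P$ has a smaller value of $\psi$.
So, in the notation of $(P,Q)$, the meeting vertex is some $x_j$.

It suffices to prove that whenever $Z$ visits a vertex $x_j$, it continues through private vertices until it reaches $x_{j-1}$ or $x_{j+1}$.
Repeating this then covers all of $Z$.
Note that $Z$ can leave a private vertex only along $P$ or along $Q$.

Suppose first that $j$ is inner.
By Claim C2, all vertices of $x_jPx_{j+1}$ and $x_jQx_{j-1}$ are private.
So $Z$ runs through shared arcs and sides of lenses to $y_j$, and then along $P$ to $x_{j+1}$ or along $Q$ to $x_{j-1}$.

Now suppose that $j$ is outer.
By \eqref{private}, all vertices of $x_jF_jt_j$ are private, so the lenses between $x_j$ and $t_j$ are clean.
The definition of $U$ forces $Z$ to follow $F_j$ up to $t_j$.
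It then leaves along some $R\in\{P,Q\}$.
The vertices within distance $\ell$ of $t_j$ along $R$ are private, and $Z$ has fewer than $\ell$ vertices.
Hence $Z$ follows $R$, through private vertices, to the next common vertex $v$.

If $t_j\neq y_j$, then $v$ lies on $F_j$.
The path $x_jF_jt_j\cup t_jRv$ of $Z$ then has at least as many vertices as $x_jF_jv$, which has more than $\ell$ by the choice of $t_j$.
This is impossible.
So $t_j=y_j$, and $v$ is $x_{j+1}$ or $x_{j-1}$.
\end{proof}

We now complete the proof.
For each chosen path $R$, define a walk $R^*$ in $U$ with the same ends as follows.
Follow $R$, and whenever its next arc has been deleted, take the preferred side of the corresponding lens and rejoin $R$ at the end of that lens.

Give each vertex $v$ of $U$ at most two \emph{owners}.
If $v$ lies on two chosen paths, these are its owners.
Otherwise, follow the chosen path through $v$ forward to the first vertex lying on two chosen paths, and let those two be the owners of $v$.
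If there is no such vertex, the path through $v$ is its only owner.
The internal vertices of the preferred side of a clean lens of $(P,Q)$ have owners $P$ and $Q$.
Thus $R$ owns every vertex of $R^*$.

By Claim C3, all vertices of a short cycle of $U$ have the same two owners.
Call a component of the union of all short cycles of $U$ a \textbf{knot}.
Each knot is strongly connected and all its vertices have the same owners.
Therefore every vertex of $U$, and every knot, meets at most two of the $2r$ walks $R^*$.

Form $U^*\subseteq H^*$ from $U$ by adding the hubs $z_{a_i}$ and $z_{b_i}$, together with the arcs that join them to the ends of the chosen paths as in (i).
Each orbit of $\theta'\theta$ gives a closed walk
\[
z_{a_i}\ P_i^*\ z_{b_{\theta(i)}}\ Q^*_{\theta(i)}\ z_{a_{\theta'\theta(i)}}\ \cdots
\]
in $U^*$, and each of these hubs and each $R^*$ belongs to exactly one such closed walk.
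Since $\theta'\theta$ is the identity or the reversal of $[r]$, it has at least $r/2=2g+1$ orbits.

Contract each knot in $U^*$ to a single vertex, discarding loops and repeated arcs.
Each of our closed walks still visits two different hubs, so it still contains a cycle.
Every vertex of the contracted digraph lies on at most two of these walks.
Hence no set of $g$ vertices meets all its cycles, and by Theorem~\ref{rrst} it has $k$ disjoint cycles.

Since knots are strongly connected, these cycles lift to $k$ disjoint cycles of $U^*$.
No lifted cycle has all its vertices in one knot, so none is a short cycle of $U$.
Thus all $k$ of them are good, contrary to \eqref{nogood}.
This proves Theorem~\ref{main}.\qed

\section{Proof of Proposition \ref{example}}
We attach long paths to one boundary of a cylindrical grid.
Attachments of this kind are a familiar obstruction to packing in digraphs (see \cite{AKKW}).

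Let $h$ be the even member of $\{\ell-2,\ell-1\}$.
Take the vertices $(i,j)$ with $i\in\mathbb{Z}_h$, $-1\leq j\leq h$ and $i+j$ even, and call $j$ the \emph{height}.
Add the arcs from $(i,j)$ to $(i+1,j\pm1)$ whenever the head exists.
Finally, subdivide $L$ times each arc that enters a vertex of height $-1$.

This digraph is drawn on a cylinder without crossings.
Each cycle is a simple closed curve that always advances in the same direction, so it goes around exactly once.
Its length is $h<\ell$ if it avoids height $-1$, and is greater than $L$ otherwise.

For two disjoint cycles, the difference of their heights at position $i$ is even and nonzero, and it changes by at most two from $i$ to $i+1$.
So it has constant sign, and the upper cycle never reaches height $-1$.
Hence there are no two disjoint long cycles.

For each odd $i$, consider the long cycle that starts at $(i,-1)$, ascends for $h/2$ steps and then descends for $h/2$ steps.
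The ascending halves of these $h/2$ cycles are pairwise disjoint, and so are the descending halves.
Every vertex thus lies on at most two of them, and every transversal has at least $h/4\geq(\ell-2)/4$ vertices.\qed

\begin{thebibliography}{99}
\bibitem{AKKW} S. Akhoondian Amiri, K. Kawarabayashi, S. Kreutzer, and P. Wollan, The Erd\H{o}s-P\'osa property for directed graphs, arXiv:1603.02504.

\bibitem{BBR} E. Birmel\'e, J. A. Bondy, and B. A. Reed, The Erd\H{o}s-P\'osa property for long circuits, Combinatorica 27 (2007), 135--145.

\bibitem{CILNS} V. Campos, A. Ibiapina, R. Lopes, R. Nogueira, and I. Sau, Toward a human-friendly proof of a polynomial bound for the Directed Grid Theorem, arXiv:2611.34710.

\bibitem{EP} P. Erd\H{o}s and L. P\'osa, On independent circuits contained in a graph, Canad. J. Math. 17 (1965), 347--352.

\bibitem{FH} S. Fiorini and A. Herinckx, A tighter Erd\H{o}s-P\'osa function for long cycles, J. Graph Theory 77 (2014), 111--116.

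\bibitem{HKMM} M. Hatzel, S. Kreutzer, M. G. Milani, and I. Muzi, Cycles of well-linked sets II: an elementary bound for the directed grid theorem, arXiv:2602.11716.

\bibitem{HM} F. Havet and A. K. Maia, On disjoint directed cycles with prescribed minimum lengths, INRIA research report, 2013, hal-00816135.

\bibitem{JRST} T. Johnson, N. Robertson, P. D. Seymour, and R. Thomas, Directed tree-width, J. Combin. Theory Ser. B 82 (2001), 138--154.

\bibitem{JM} G. Joret and P. Micek, Note on the treewidth of graphs excluding a disjoint union of cycles as a minor, arXiv:2602.05844.

\bibitem{KK} K. Kawarabayashi and S. Kreutzer, The directed grid theorem, Proceedings of STOC 2015, 655--664.

\bibitem{Kin} S. Kintali, Directed width parameters and circumference of digraphs, Theoret. Comput. Sci. 659 (2017), 83--87.

\bibitem{MZ} J. Ma and C. Zu, Towards a conjecture of Birmel\'e-Bondy-Reed on the Erd\H{o}s-P\'osa property of long cycles, arXiv:2112.14065.

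\bibitem{McC} W. McCuaig, Intercyclic digraphs, in: Graph Structure Theory, Contemp. Math. 147 (1993), 203--245.

\bibitem{MRS} D. Meierling, D. Rautenbach, and T. Sasse, The Erd\H{o}s-P\'osa property for long circuits, J. Graph Theory 77 (2014), 251--259.

\bibitem{MNSW} F. Mousset, A. Noever, N. \v{S}kori\'c, and F. Weissenberger, A tight Erd\H{o}s-P\'osa function for long cycles, J. Combin. Theory Ser. B 125 (2017), 21--32.

\bibitem{Per} H. Perfect, Applications of Menger's graph theorem, J. Math. Anal. Appl. 22 (1968), 96--111.

\bibitem{RT} J.-F. Raymond and D. M. Thilikos, Recent techniques and results on the Erd\H{o}s-P\'osa property, Discrete Appl. Math. 231 (2017), 25--43.

\bibitem{RRST} B. Reed, N. Robertson, P. Seymour, and R. Thomas, Packing directed circuits, Combinatorica 16 (1996), 535--554.

\bibitem{RW} B. A. Reed and D. R. Wood, Polynomial treewidth forces a large grid-like-minor, European J. Combin. 33 (2012), 374--379.

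\bibitem{RST} N. Robertson, P. Seymour, and R. Thomas, Quickly excluding a planar graph, J. Combin. Theory Ser. B 62 (1994), 323--348.
\end{thebibliography}
\end{document}
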